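\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hP}{\widehat{\Psi}}
\newcommand{\lv}[1]{[\![#1]\!]}

\title{Optimal Local Bounds and Global Validation of Stable Manifolds\\ for Parabolic Partial Differential Equations}
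\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg, Jaquette and Mireles James gave computable conditions under which the infinite dimensional local stable manifold of an equilibrium of a parabolic PDE is a $C^{1,1}$ graph over an explicit box. Their input is a list of growth rates and of blockwise bounds on the nonlinearity. We determine exactly what this input implies. The stable manifold is dominated, together with its derivatives, by that of one finite dimensional ODE. A single inequality suffices for this, the inequality is also necessary, and all the resulting bounds are attained. We then remove the restriction to local manifolds. For a broad class of parabolic equations we give an a posteriori test for pieces of the global stable manifold, and prove that the pieces which pass the test cover the whole manifold, with arbitrarily small $C^1$ error. For the Swift-Hohenberg example of the earlier work, a hand calculation starting from the published spectral gap enlarges the validated radius in the infinite dimensional tail from $10^{-5}$ to $4$.
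\end{abstract}

\medskip
\centerline{{\bf Keywords}}
\centerline{parabolic partial differential equations, stable manifold, Lyapunov-Perron method,}
\centerline{majorants, rigorous numerics}

\section{Introduction}

In this paper we study explicit enclosures of the infinite dimensional stable manifold of an equilibrium of a parabolic PDE. Our starting point is the validation theorem of van den Berg, Jaquette and Mireles James \cite[Theorem 5.11]{BJM}. There the phase space is split into finitely many stable and unstable blocks, and one is given a growth rate for each block and blockwise bounds on two derivatives of the nonlinearity. A $C^{1,1}$ chart over a box is obtained once several conditions are verified. Certain control rates must be negative and strictly ordered, the box must be invariant for a projected flow, the Lyapunov-Perron operator must preserve a Lipschitz ball and a $C^{1,1}$ ball, and a further tensor must have spectral radius less than one.

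These conditions are sufficient, and two questions remain. What are the largest domain and the smallest error bounds that follow from the given constants? And can the method reach the global stable manifold, which is not expected in \cite[Section 7.6]{BJM}? We answer both.

\begin{enumerate}
\item \emph{One inequality suffices} (Theorem \ref{thm:local}). We collect the constants in a polynomial ODE with one scalar variable per block, the majorant system. If its Lyapunov-Perron equation has a strict supersolution, then the PDE has a stable manifold over the corresponding box. The chart is as smooth as the nonlinearity, and each of its derivatives is bounded by the same derivative of the chart of the ODE. No separate contraction, ordering or invariance condition is needed.

\item \emph{The inequality is necessary} (Theorem \ref{thm:optimal}). If it fails, then the conclusion fails for some equation with the same constants. If it holds, then all the bounds on the chart and its derivatives are attained by one such equation.

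\item \emph{The whole global stable manifold can be validated} (Theorems \ref{thm:sound} and \ref{thm:complete}). We define certificates, built from a finite dimensional approximate orbit, each of which yields a $C^{1,1}$ piece of the global stable manifold with explicit error bounds. For every hyperbolic equilibrium and every tolerance, the global stable manifold is exactly the union of the certified pieces that meet the tolerance. Here the linear part is self-adjoint, and the nonlinearity may lose up to half of its derivatives.
\end{enumerate}

All three results rest on one comparison principle, Proposition \ref{prop:compare}. We report no new machine computations. In particular, the third result guarantees that a certificate exists, but does not estimate the cost of finding it.

\subsection{Example results for Swift-Hohenberg}

The example in \cite{BJM} is an equilibrium of Morse index one of
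\begin{equation}\label{eq:SH}
u_t=-0.05\,u_{xxxx}-0.35\,u_{xx}+u-u^3,\qquad x\in[0,\pi],
\end{equation}
with $u_x=u_{xxx}=0$ at both ends. Theorem \ref{thm:SH} gives an analytic chart at any equilibrium of \eqref{eq:SH} whose linearization has no spectrum in $(-1.4,1)$. By the values published in \cite{BJM}, their equilibrium is of this kind. The radii of the domains compare as follows, where the tail consists of the Fourier modes $k>30$.

\begin{center}
\begin{tabular}{l|c|c}
 & stable radius & tail radius\\ \hline
\cite[Theorem 6.4]{BJM} & $0.022$ & $10^{-5}$\\
\cite[Theorem 7.1]{BJM} & $0.0318$ in one direction, $10^{-6}$ in the others & $10^{-10}$\\ \hline
Theorem \ref{thm:SH} & $0.022$ & $4$\\
Theorem \ref{thm:SH} & $0.058$ & $1$\\
Theorem \ref{thm:SH} & $0.07$ & $0$
\end{tabular}
\end{center}

In the last three rows the stable radius is measured in $L^2$, on the entire stable subspace, and the tail radius is an additional allowance measured in $\ell^1$. Both norms are weaker than those of \cite{BJM}, so the comparison understates the gain in the domain. On the other hand, \cite[Theorem 7.1]{BJM} comes with a computed chart of very high accuracy on its thin box. We prove an explicit geometric rate of convergence for the Taylor polynomials of the chart, but we do not compute them.

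\subsection{Motivation: connections between saddles}

To prove that an orbit connects two saddles, one can show that it starts on an unstable manifold and reaches a stable one. The second step is the harder one for a PDE. Rigorous integration produces a set with errors in all modes, and this set has to lie over the domain of the stable chart. A large domain, especially in the tail, makes this easier. A chart of the global stable manifold can be placed directly next to the unstable manifold. The recent work \cite{LT} validates a projected boundary value problem between two saddles, and names the nonlinear stable manifold as an ingredient still needed for a connection.

\subsection{Related work}

The closest work is \cite{BJM}, whose blockwise setting we adopt. It was preceded by \cite{LM} for compact maps. To our knowledge it has remained the reference result for enclosures of infinite dimensional stable manifolds of parabolic equilibria, and it is cited in that role in \cite{Cadiot,LT}. A geometric alternative uses cone conditions \cite{Z,KZK}.

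Comparison of a fixed point equation with a majorant equation in an ordered space is due to Kantorovich \cite{Kant}, and majorants for asymptotic solutions go back to Lyapunov. The use of convexity and strict supersolutions belongs to the theory of positive operators \cite{Amann}. Proposition \ref{prop:compare} is a version of these classical ideas adapted to our purpose. Our proof of necessity resembles the continuation of minimal solutions up to a fold in \cite{CR}. Letting the Lyapunov-Perron operator act on orbits, rather than on charts, is known to give sharp spectral gap conditions for globally Lipschitz nonlinearities \cite{Mik,LL,CKO}. Those results concern a splitting into two blocks, and do not address the size of a local manifold.

Boundary value problems on a half-line, treated with exponential dichotomies, are a standard tool for connecting orbits \cite{Palmer,Beyn}. The manifold structure of the global stable set follows from backward uniqueness for the adjoint equation \cite[Section 6.1]{Henry}, and we use the same mechanism. In rigorous numerics for PDEs, an infinite time step proves convergence to a stable equilibrium in \cite{BB} and global existence in \cite{LT}. Cadiot \cite{Cadiot} validates a single transverse homoclinic orbit of the Navier-Stokes equations on a half-line, without enclosing the stable manifold. For ODEs, global stable manifolds are in general only semi-computable \cite{GZB}, so an exhaustion by certified pieces is the natural global statement.

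\subsection{Organization of the present work}

Section \ref{sec:background} fixes the notation, and Section \ref{sec:compare} proves the comparison principle. Sections \ref{sec:local} and \ref{sec:optimal} contain the local theorem and its converse. Section \ref{sec:SH} treats the Swift-Hohenberg equation, and Section \ref{sec:global} the global stable manifold.

\section{Background and Notation}\label{sec:background}

\subsection{The equation and its data}

Let $I=I_s\cup I_u$ be a finite index set, with $m$ elements of which $m_s$ lie in $I_s$. Let $X=\prod_{i\in I}X_i=X_s\times X_u$ be a product of real Banach spaces. For $x\in X$ we write
\[
|x|:=(\|x_i\|)_{i\in I}\in\R^m ,
\]
and likewise for elements of $X_s$ and $X_u$. Inequalities between vectors, strict or not, hold in every component. We set $B_s(r)=\{\xi\in X_s:|\xi|\le r\}$, and $\one$ is the vector, or constant function, with all components equal to one.

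We study mild solutions of
\begin{equation}\label{eq:main}
\dot x_i=\Lambda_ix_i+N_i(x),\qquad i\in I,\qquad N(0)=0 .
\end{equation}
For $i\in I_s$ the operator $\Lambda_i$ generates a $C_0$ semigroup, and for $i\in I_u$ a $C_0$ group. We assume
\begin{equation}\label{eq:rates}
\begin{aligned}
\|e^{\Lambda_it}\|&\le e^{\lambda_it}\quad(t\ge0), &\lambda_i&<0, &i&\in I_s,\\
\|e^{\Lambda_it}\|&\le e^{\lambda_it}\quad(t\le0), &\lambda_i&>0, &i&\in I_u .
\end{aligned}
\end{equation}
We do not assume $DN(0)=0$, so the splitting need only be approximately invariant.

\begin{definition}\label{def:class}
Let $R\in(0,\infty]^m$, let $1\le k\le\infty$, and let $f:\R^m\to\R^m$ be a polynomial with nonnegative coefficients and $f(0)=0$. Equation \eqref{eq:main} belongs to the class $\cC^k(\lambda,f,R)$ if \eqref{eq:rates} holds, $N$ is $C^k$ on $U=\{x:|x|<R\}$, and
\[
\|\partial_{i_1}\cdots\partial_{i_j}N_i(x)\|\le \partial_{i_1}\cdots\partial_{i_j}f_i(|x|)
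\]
for all $x\in U$, all $1\le j\le k$, and all indices in $I$.
\end{definition}

\begin{remark}\label{rem:data}
In \cite[Proposition 2.6]{BJM} an approximate equilibrium is used to compute bounds $\|\partial_jN_i(0)\|\le D_i^j$ and $\|\partial_j\partial_lN_i\|\le C_i^{jl}$ on a box about the true equilibrium. We may take $C_i^{jl}=C_i^{lj}$. These bounds say precisely that the equation lies in $\cC^2(\lambda,f,R)$, with
\[
f_i(y)=\sum_jD_i^jy_j+\tfrac12\sum_{j,l}C_i^{jl}y_jy_l .
\]
So the results below accept the constants computed there, after either the linear or the nonlinear change of coordinates.
\end{remark}

\subsection{The majorant system and the Lyapunov-Perron equation}

We regard $\lambda$ and $|\lambda|$ as diagonal matrices. Let $\Sigma$ be the diagonal matrix with entries $+1$ on $I_s$ and $-1$ on $I_u$, and put $D=Df(0)$. The \emph{majorant system} is the ODE
\begin{equation}\label{eq:maj}
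\dot y=\lambda y+\Sigma f(y),\qquad y\in\R^m .
\end{equation}
Since $f$ has nonnegative coefficients, \eqref{eq:maj} itself belongs to $\cC^k(\lambda,f,R)$ for every $k$.

Let $C_b$ denote the bounded continuous functions on $[0,\infty)$, and $C_0$ those that tend to zero. Define operators $\cG$ on $C_b(X)$ and $g$ on $C_b(\R^m)$ by
\begin{align*}
(\cG h)_i(t)&=\int_0^te^{\Lambda_i(t-\tau)}h_i(\tau)\,d\tau, &(gh)_i(t)&=\int_0^te^{\lambda_i(t-\tau)}h_i(\tau)\,d\tau, &&i\in I_s,\\
(\cG h)_i(t)&=-\int_t^\infty e^{\Lambda_i(t-\tau)}h_i(\tau)\,d\tau, &(gh)_i(t)&=\int_t^\infty e^{\lambda_i(t-\tau)}h_i(\tau)\,d\tau, &&i\in I_u .
\end{align*}
Both preserve $C_0$, and $|\cG h|\le g|h|$. For $r\in\R^{m_s}$ let $Sr$ have components $e^{\lambda_it}r_i$ on $I_s$ and $0$ on $I_u$. By variation of constants, a bounded function solves \eqref{eq:main} with $x_s(0)=\xi$, respectively \eqref{eq:maj} with $y_s(0)=r$, if and only if
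\begin{equation}\label{eq:LP}
x=e^{\Lambda_st}\xi+\cG N(x),\qquad\text{respectively}\qquad y=Sr+gf(y).
\end{equation}
The signs in \eqref{eq:maj} are chosen so that the second equation is order preserving.

\section{A Comparison Principle}\label{sec:compare}

Throughout this section $E$ is either $\R$ or $C_b(\R^m)$, with the pointwise order and the supremum norm. We write $w\gg0$ if $w\ge\epsilon\one$ for some $\epsilon>0$. Let $\cX$ be a Banach space with a map $\lv{\cdot}:\cX\to E$ which is nonnegative, subadditive and absolutely homogeneous, and satisfies $\|x\|_\cX=\|\lv x\|_E$. Let $\hP:E\to E$ be a continuous polynomial with $\hP(0)=0$ and positive coefficients. By this we mean that its symmetric multilinear parts send nonnegative arguments to nonnegative values.

Fix $w\gg0$, and let $\Psi$ map a neighborhood of $\{x:\lv x\le w\}$ into $\cX$, with $\Psi(0)=0$.

\begin{condition}\label{cond:maj}
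We say that $\hP$ majorizes $\Psi$ to order $0$ if
\[
\lv{\Psi(x')-\Psi(x)}\le\hP(y')-\hP(y)\quad\text{whenever}\quad \lv x\le y,\quad \lv{x'-x}\le y'-y,\quad y'\le w .
\]
It majorizes $\Psi$ to order $k\ge1$ if $\Psi$ is $C^k$ and, for $1\le j\le k$ and $\lv x\le w$,
\[
\lv{D^j\Psi(x)[h_1,\dots,h_j]}\le D^j\hP(\lv x)\big[\lv{h_1},\dots,\lv{h_j}\big].
\]
\end{condition}

Order $1$ implies order $0$, by integration along the segments from $x$ to $x'$ and from $y$ to $y'$.

\begin{proposition}\label{prop:compare}
Suppose that $\beta\ge0$ in $E$ and $0<\theta<1$ satisfy
\begin{equation}\label{eq:super}
\beta+\hP(w)\le\theta w ,
\end{equation}
and that $\hP$ majorizes $\Psi$ to order $k\ge0$. Let $\lv b\le\beta$.
\begin{enumerate}
\item[(a)] The equation $y=\beta+\hP(y)$ has exactly one solution $y(\beta)$ with $0\le y\le w$. The equation $x=b+\Psi(x)$ has exactly one solution $x(b)$ with $\lv x\le w$. Both are the limits of the Picard iterates starting from zero, and $\lv{x(b)}\le y(\beta)\le\theta w$. The positive operator $K=D\hP(y(\beta))$ has spectral radius at most $\theta$.
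\item[(b)] If $k\ge1$, then $x(\cdot)$ is $C^k$ near $b$, $y(\cdot)$ extends analytically near $\beta$, and
\[
\lv{D^jx(b)[h_1,\dots,h_j]}\le D^jy(\beta)\big[\lv{h_1},\dots,\lv{h_j}\big],\qquad 1\le j\le k .
\]
\item[(c)] If $n<k$ and $\lv b\le s\beta$ with $0\le s\le1$, then the Taylor polynomial of $x(\cdot)$ at $0$ of degree $n$ differs from $x(b)$ by an element $z$ with $\lv z\le s^{n+1}y(\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $\Phi=\beta+\hP$. On nonnegative functions $\Phi$ is monotone, and it is convex along any segment from $y$ to $y'$ with $0\le y\le y'$. Hence $y_n=\Phi^n(0)$ increases, $w_n=\Phi^n(w)$ decreases, and $y_n\le w_n$. We claim that
\begin{equation}\label{eq:squeeze}
w_n\le(1-\theta^n)y_n+\theta^nw .
\end{equation}
This is clear for $n=0$. If it holds for $n$, then monotonicity, convexity and \eqref{eq:super} give
\[
w_{n+1}\le(1-\theta^n)y_{n+1}+\theta^n\Phi(w)\le(1-\theta^{n+1})y_{n+1}+\theta^{n+1}w .
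\]
Thus $w_n-y_n\le\theta^nw$, and both sequences converge in $E$ to a fixed point $y\le\Phi(w)\le\theta w$. Any fixed point between $0$ and $w$ lies between $y_n$ and $w_n$, so it equals $y$.

Let $x_0=0$ and $x_{n+1}=b+\Psi(x_n)$. Majorization to order $0$ gives, by induction, $\lv{x_n}\le y_n$ and $\lv{x_{n+1}-x_n}\le y_{n+1}-y_n$. So $x_n$ converges to some $x$ with $\lv{x-x_n}\le y-y_n$. Then $\lv{\Psi(x)-\Psi(x_n)}\le\hP(y)-\hP(y_n)\to0$, and $x$ is a solution. If $x'$ is any solution with $\lv{x'}\le w$, the same induction gives $\lv{x'-x_n}\le w_n-y_n$, whence $x'=x$.

Finally, convexity gives
\[
K(w-y)\le\Phi(w)-\Phi(y)\le\theta w-y\le\theta(w-y).
\]
Since $K$ is positive and $w-y\ge(1-\theta)w\gg0$, we obtain $\|K^n\|=O(\theta^n)$.

(b) We have $\lv{D\Psi(x)^nh}\le K^n\lv h$. So $1-D\Psi(x)$ is invertible, and
\begin{equation}\label{eq:inverse}
\lv{(1-D\Psi(x))^{-1}h}\le(1-K)^{-1}\lv h .
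\end{equation}
The implicit function theorem applies to both equations. The solutions that it produces for nearby parameters still satisfy $\lv x\le w$, and \eqref{eq:super} persists for slightly larger $\beta$ and $\theta$. They therefore agree with those of (a). The case $j=1$ is \eqref{eq:inverse}. For $j\ge2$, differentiating the equation gives
\[
(1-D\Psi(x))\,D^jx[h_1,\dots,h_j]=\sum D^p\Psi(x)\big[D^{\#J_1}x[h_{J_1}],\dots,D^{\#J_p}x[h_{J_p}]\big],
\]
summed over partitions of $\{1,\dots,j\}$ into $p\ge2$ sets $J_1,\dots,J_p$. The same identity holds for $y$ and $\hP$. By induction on $j$ and \eqref{eq:inverse}, each $D^jy(\beta)$ is positive and the asserted bound holds.

(c) Apply (b) with $\tau b$ and $\tau\beta$, for $0\le\tau\le1$, in the integral form of the remainder:
\[
\lv z\le s^{n+1}\int_0^1\frac{(1-\tau)^n}{n!}D^{n+1}y(\tau\beta)[\beta,\dots,\beta]\,d\tau .
\]
The integral is the Taylor remainder of $y(\beta)$. It is at most $y(\beta)$, because the Taylor coefficients of $y$ are positive.
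\end{proof}

\section{The Local Stable Manifold}\label{sec:local}

Throughout this section we fix an equation in $\cC^k(\lambda,f,R)$.

\subsection{Admissible radii}

\begin{definition}\label{def:adm}
A vector $r\in[0,\infty)^{m_s}$ is \emph{admissible} if there are $\theta<1$ and $w\in C_b(\R^m)$, with $w\gg0$ and $\sup_tw_i(t)<R_i$ for all $i$, such that
\begin{equation}\label{eq:adm}
Sr+gf(w)\le\theta w .
\end{equation}
We call $w$ a \emph{witness} for $r$, and write $\cA$ for the set of admissible vectors.
\end{definition}

The set $\cA$ depends only on $(\lambda,f,R)$. It is open in $[0,\infty)^{m_s}$, and it contains $r'$ whenever $0\le r'\le r\in\cA$. For $r\in\cA$, Proposition \ref{prop:compare} gives a solution $y(\cdot\,;r)$ of the second equation in \eqref{eq:LP}. As a limit of Picard iterates, it does not depend on the witness. We put
\[
a(r):=y_u(0;r),\qquad \Omega:=\{\xi\in X_s:|\xi|\in\cA\}.
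\]
Thus $a$ is a chart for a piece of the stable manifold of the ODE \eqref{eq:maj}, and $\Omega$ is open.

\begin{theorem}\label{thm:local}
Suppose that $\cA$ is not empty. There is a $C^k$ map $\alpha:\Omega\to X_u$ with $\alpha(0)=0$ and the following properties. Let $r\in\cA$ have witness $w$, and let $\xi\in B_s(r)$.
\begin{enumerate}
\item[(a)] Exactly one solution of \eqref{eq:main} has $x_s(0)=\xi$ and $|x(t)|\le w(t)$ for all $t\ge0$. It satisfies $x_u(0)=\alpha(\xi)$ and $|x(t)|\le y(t;r)$, and $y(t;r)$ tends to zero exponentially.
\item[(b)] The graph of $\alpha$ is forward invariant.
\item[(c)] For $0\le j\le k$, $l\in I_u$ and $i_1,\dots,i_j\in I_s$,
\[
\|\partial_{i_1}\cdots\partial_{i_j}\alpha_l(\xi)\|\le\partial_{i_1}\cdots\partial_{i_j}a_l(r).
\]
\item[(d)] If $n<k$ and $|\xi|\le sr$ with $s\le1$, then the Taylor polynomial $\alpha^{[n]}$ of $\alpha$ at $0$ satisfies $|\alpha(\xi)-\alpha^{[n]}(\xi)|\le s^{n+1}a(r)$. For $k=\infty$, the map $\alpha$ is the sum of its Taylor series on all of $\Omega$.
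\end{enumerate}
\end{theorem}

\begin{proof}
Take $E=C_b(\R^m)$, $\lv x(t)=|x(t)|$, $\Psi=\cG N$, $\hP=gf$, $b=e^{\Lambda_st}\xi$ and $\beta=Sr$. We use Proposition \ref{prop:compare} in two spaces.

On $\cX=C_b(X)$, integrating the bound on $DN$ along segments, for each fixed $t$, gives majorization to order $0$. This yields the existence and uniqueness in (a), and the bound $|x|\le y$. We define $\alpha(\xi)=x_u(0)$, which does not depend on $r$ or $w$.

The subspace $\cX=C_0(X)$ contains $b$ and is preserved by $\Psi$, so it contains $x$. For the same reason $y\in C_0$. A function in $C_0(X)$ has relatively compact range, so $\Psi$ is $C^k$ on this subspace. By Definition \ref{def:class} it is majorized to order $k$ there. Evaluating parts (b) and (c) of the proposition at $t=0$ gives (c) and (d). The last assertion of (d) follows because $\cA$ is open.

For the exponential rate, let $v_i=\liminf_{t\to\infty}w_i(t)>0$. Taking the lower limit in \eqref{eq:adm} gives $Dv\le f(v)\le\theta|\lambda|v$. By Gershgorin's theorem with weights $v$, each eigenvalue of $\lambda+\Sigma D$ lies within $\theta|\lambda_i|$ of some $\lambda_i$. So the origin is a hyperbolic equilibrium of \eqref{eq:maj}, and $y$ converges to it exponentially.

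For (b), fix $t_0>0$ and put $z=Sr+gf(w)$, so that $|x|\le z\le\theta w$. The definition of $g$ gives
\[
Sz_s(t_0)+gf(w(t_0+\cdot))=z(t_0+\cdot)\le\theta\,w(t_0+\cdot).
\]
Hence $z_s(t_0)$ is admissible with witness $w(t_0+\cdot)$. Applying (a) to $x(t_0+\cdot)$ shows that $x_s(t_0)\in\Omega$ and $x_u(t_0)=\alpha(x_s(t_0))$.
\end{proof}

By (a), every orbit that stays close enough to the origin lies on the graph. So the graph is a local stable manifold, and no separate count of unstable eigenvalues is needed to identify it. In the notation of \cite{BJM}, part (c) provides the tensors $P=Da(r)$ and $\bar P=D^2a(r)$. They are derivatives of a stable manifold chart in $\R^m$, and $m$ is $3$ or $4$ in the examples there.

\subsection{Two explicit witnesses}

A constant witness reduces the whole validation to $m$ scalar inequalities.

\begin{corollary}\label{cor:constant}
If $w\in\R^m$ satisfies $0<w<R$ and $f(w)<|\lambda|w$, then every $r$ with $0\le r<w_s$ is admissible, with witness $w$.
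\end{corollary}

\begin{proof}
The $i$-th component of $Sr+gf(w)$ equals $f_i(w)/|\lambda_i|$ for $i\in I_u$. For $i\in I_s$ it is a convex combination of this number and $r_i$.
\end{proof}

A witness that depends on time exploits the fast decay of the tail.

\begin{corollary}\label{cor:tail}
Let $f$ have degree $d\ge2$, and let one stable block, labelled $\infty$, have $R_\infty=\infty$ and $\lambda_\infty=-\kappa$. Suppose that $r$ is admissible for the data obtained by setting $y_\infty=0$ and discarding $f_\infty$. Then there is $c>0$ such that $(r,c\,\kappa^{1/d})$ is admissible for all sufficiently large $\kappa$.
\end{corollary}

\begin{proof}
Let $w$ be a witness for $r$. Put $\rho=c\,\kappa^{1/d}$ and $w_\infty=\delta+2\rho e^{-\kappa t/2}$, where $\delta\le1\le\rho$. There is $M$, depending only on $f$ and $w$, such that for $i\ne\infty$
\[
f_i(w,w_\infty)\le f_i(w,0)+M(\delta+\rho^de^{-\kappa t/2}),\qquad f_\infty(w,w_\infty)\le M(1+\rho^de^{-\kappa t/2}).
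\]
In row $i\neq\infty$ the left side of \eqref{eq:adm} increases by at most $M\delta/|\lambda_i|+2Mc^d$. This is less than $\frac12(1-\theta)w_i$ for small fixed $\delta$ and $c$. In the last row the left side is at most $(\rho+2Mc^d)e^{-\kappa t/2}+M/\kappa$, which is at most $\frac34w_\infty$ for small $c$ and large $\kappa$.
\end{proof}

In contrast, the control rates of \cite[Definition 3.3]{BJM} are at least $\lambda_i+C_i^{i\infty}\rho_\infty$, where $\rho_\infty$ is the tail radius, and they must be negative. There $\rho_\infty<|\lambda_i|/C_i^{i\infty}$ for each finite stable block $i$, however large $\kappa$ is.

\section{Optimality}\label{sec:optimal}

We now show that Theorem \ref{thm:local} extracts all the information contained in the data.

\begin{theorem}\label{thm:optimal}
For $r\in(0,\infty)^{m_s}$ the following are equivalent.
\begin{enumerate}
\item[(i)] The vector $r$ is admissible.
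\item[(ii)] For every equation in $\cC^k(\lambda,f,R)$ the origin is an isolated equilibrium, and there is a Lipschitz map $\alpha^\sharp:B_s(r)\to X_u$ with $\alpha^\sharp(0)=0$ such that the solutions starting on its graph stay in $U$ and tend to zero uniformly.
\end{enumerate}
When they hold, all the inequalities in Theorem \ref{thm:local}(c) are equalities for the majorant system at $\xi=r$.
\end{theorem}

\begin{proof}
That (i) implies (ii) follows from Theorem \ref{thm:local}. In particular, part (a) shows that a small constant solution must vanish. For the majorant system the two equations in \eqref{eq:LP} coincide, so $\alpha=a$ on $\cA$. This proves the last assertion. We now assume (ii).

\emph{Step 1: small radii are admissible.} Let $\varrho$ be the spectral radius of the nonnegative matrix $|\lambda|^{-1}D$. Suppose that $\varrho\ge1$. By the Perron-Frobenius theorem there is $v\ne0$ with $Dv=\varrho|\lambda|v$. The linear equation $\dot x=\lambda x+\varrho^{-1}\Sigma Dx$ then belongs to the class, and all multiples of $v$ are equilibria. This contradicts (ii). So $\varrho<1$, and $v=(1-|\lambda|^{-1}D)^{-1}\one>0$ satisfies $Dv<|\lambda|v$. Corollary \ref{cor:constant} applies to small multiples of $v$. Therefore
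\[
s_*:=\sup\{s\in[0,1]:sr\in\cA\}>0 .
\]

\emph{Step 2: the two charts agree.} From now on $\alpha^\sharp$ is the map that (ii) provides for the majorant system. For $0\le r'\le r$ let $Y(r')$ be the solution starting at $(r',\alpha^\sharp(r'))$. Continuous dependence on bounded time intervals and uniform convergence show that $r'\mapsto Y(r')\in C_0$ is continuous. By compactness, these solutions stay in a fixed compact subset of $U$.

Let $r'\le r$ be admissible with witness $w$. The set of $s\in[0,1]$ with $|Y(sr')|\le w$ is closed and contains $0$. For such $s$, uniqueness gives $Y(sr')=y(\cdot\,;sr')$, which lies between $0$ and $\theta w$. So the set is also open, and $Y(r')=y(\cdot\,;r')$. In particular $a=\alpha^\sharp$ near $sr$ for $0<s<s_*$. We conclude that, uniformly for such $s$, the solutions $y(\cdot\,;sr)$ stay in a compact subset of $U$ and tend to zero, and the matrices $Da(sr)$ are bounded.

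\emph{Step 3: a uniform bound on the linearized problem.} Fix $0<s<s_*$, and write $y=y(\cdot\,;sr)$ and $K=gDf(y)$. By Proposition \ref{prop:compare}(a), the function $\varphi=(1-K)^{-1}\one$ is well defined and $\varphi\ge\one$. It is the unique bounded solution of
\begin{equation}\label{eq:var}
\dot\varphi=\big(\lambda+\Sigma Df(y(t))\big)\varphi-\lambda\one
\end{equation}
whose stable components at $t=0$ equal one. We claim that $\varphi$ is bounded independently of $s$.

By Step 2 there are $t_0$ and $\theta_1<1$, independent of $s$, such that $Df(y(t))v\le\theta_1|\lambda|v$ for $t\ge t_0$. The Lyapunov-Perron operator of \eqref{eq:var} on $[t_0,\infty)$ is then a contraction, with constant $\theta_1$, in the norm $\sup_{t\geq t_0}\max_i|\varphi_i(t)|/v_i$. This has two consequences, with constants independent of $s$. First, \eqref{eq:var} has a bounded solution $\psi$ on $[t_0,\infty)$. Second, any bounded solution of the homogeneous equation is bounded on $[t_0,\infty)$ by a constant times its size at $t_0$.

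The coefficients of \eqref{eq:var} are uniformly bounded, so $\psi$ extends to $[0,\infty)$ with a uniform bound. Let $Z(t)$ be the derivative of $y(t;\cdot)$ at $sr$. Its columns are bounded solutions of the homogeneous equation, and $Z(0)$ has the identity as its stable part and $Da(sr)$ as its unstable part. By Step 2, $Z$ is uniformly bounded on $[0,t_0]$, and hence on $[0,\infty)$. Uniqueness gives $\varphi=\psi+Z(\one-\psi_s(0))$, which proves the claim.

\emph{Step 4: continuation.} Put $w=y+\delta\varphi$ with $0<\delta\le1$. By Steps 2 and 3 there is $M$, independent of $s$ and $\delta$, with $gf(w)\le gf(y)+\delta K\varphi+M\delta^2\one$. Since $K\varphi=\varphi-\one$, for $s'\ge s$ we obtain
\[
S(s'r)+gf(w)\le w-\big(\delta-M\delta^2-(s'-s)\max_ir_i\big)\one .
\]
Fix $\delta$, independent of $s$, so small that $M\delta\le\frac12$ and $\sup_tw_i<R_i$ for all $i$. Then $w$ is a witness for $s'r$ whenever $s'-s\le\delta/(4\max_ir_i)$. Letting $s$ increase to $s_*$, we find that $s'r$ is admissible for some $s'>s_*$. By the definition of $s_*$, this forces $s_*=1$ and $r\in\cA$.
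\end{proof}

\begin{remark}
Thus no criterion that uses only $(\lambda,f,R)$ can validate a stable manifold, in the sense of (ii), over a larger box or with smaller derivative bounds. The criterion of \cite{BJM} has one more input, an estimate for the semigroup of the full stable part of the linearization. In the examples there, this estimate is itself derived from the rates and the matrix $D$. Information that does not follow from the data can enlarge the domain further. The next section uses such information.
\end{remark}

\section{Application I: The Swift-Hohenberg Equation}\label{sec:SH}

We use $L^p$ norms $\|\cdot\|_p$ with respect to $dx/\pi$. For $v=v_0+2\sum_{k\ge1}v_k\cos kx$ we have $\|v\|_2^2=\sum_{k\in\Z}v_{|k|}^2$ and $\|v\|_\infty\le\|v\|_{\ell^1}:=\sum_{k\in\Z}|v_{|k|}|$. The linear part $\fL$ of \eqref{eq:SH} has eigenvalues
\[
\ell_k=1+0.35k^2-0.05k^4\le1.6 .
\]
Let $\tilde u$ be an equilibrium. Then $v=u-\tilde u$ solves
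\begin{equation}\label{eq:SHv}
v_t=Av-3\tilde uv^2-v^3,\qquad A=\fL-3\tilde u^2 .
\end{equation}
The operator $A$ is self-adjoint on $L^2$, with spectral projections $\pi_s$ and $\pi_u$. Throughout this section we assume
\begin{equation}\label{eq:gap}
\sigma(A)\cap(-1.4,\,1)=\emptyset .
\end{equation}

\begin{remark}
For the equilibrium of \cite{BJM} and the Galerkin projection onto $k\le30$, the eigenvalues adjacent to zero are $1.01$ and $-1.41$, and $3\tilde u^2$ is bounded by $5.7$, to the digits printed in \cite[Section 7.6 and Appendix B]{BJM}. The omitted modes have $\ell_k<-45800$. By Young's inequality and the min-max principle, the leading eigenvalues of $A$ exceed the Galerkin ones by an amount between $0$ and $5.8^2/45000<10^{-3}$. So \eqref{eq:gap} holds for that equilibrium. This is our only use of computed data.
\end{remark}

\subsection{Bounds in a space-time norm}

For functions of $(t,x)\in(0,\infty)\times(0,\pi)$ put
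\[
p(v)^2=\int_0^\infty3\|\tilde uv\|_2^2\,dt,\qquad q(v)^2=\frac1{2.8}\int_0^\infty\|v\|_\infty^2\,dt,
\]
and
\[
\|v\|_\cX=\max\Big\{\Big(\tfrac{14}{27}\big(p(v)^2+q(v)^2\big)\Big)^{1/2},\ \Big(\tfrac1{5.4}\int_0^\infty\|v\|_6^3\,dt\Big)^{1/3},\ \sup_t\|\pi_uv\|_2\Big\}.
\]
Let $\cX$ be the Banach space of functions with finite norm for which $\pi_uv$ is continuous in $t$. Let $G(t)=e^{At}\pi_s$ for $t>0$ and $G(t)=-e^{At}\pi_u$ for $t<0$. In this section $(\cG h)(t)=\int_0^\infty G(t-\tau)h(\tau)\,d\tau$, and $L^1L^2$ stands for $L^1(0,\infty;L^2)$.

\begin{lemma}\label{lem:SH}
For $\xi\in\pi_sL^2$, $h\in L^1L^2$ and $v,v',v''\in\cX$,
\begin{gather*}
\|e^{At}\xi\|_\cX\le\|\xi\|_2,\qquad\|\cG h\|_\cX\le\|h\|_{L^1L^2},\\
\|3\tilde uvv'\|_{L^1L^2}\le2.8\,\|v\|_\cX\|v'\|_\cX,\qquad\|vv'v''\|_{L^1L^2}\le5.4\,\|v\|_\cX\|v'\|_\cX\|v''\|_\cX .
\end{gather*}
\end{lemma}

\begin{proof}
For $k=0,\dots,8$ the numbers $4-\ell_k$ are
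\[
3,\quad2.7,\quad2.4,\quad3.9,\quad10.2,\quad25.5,\quad55.2,\quad105.9,\quad185.4,
\]
and $4-\ell_k\ge0.045k^4$ for $k\ge9$. Hence
\[
\sum_{k\in\Z}\frac1{4-\ell_k}<\frac13+2(1.214+0.015)<2.8 .
\]
By the Cauchy-Schwarz inequality, $\|v\|_\infty^2\le2.8\langle(4-\fL)v,v\rangle$ for functions of $x$. Therefore
\begin{equation}\label{eq:form}
3\|\tilde uv\|_2^2+\tfrac1{2.8}\|v\|_\infty^2\le\langle(4-A)v,v\rangle .
\end{equation}
Let $\zeta\in L^2$ have coefficients $\zeta_n$ in an orthonormal eigenbasis of $A$, with eigenvalues $\mu_n$. By \eqref{eq:gap} and $\mu_n\le1.6$,
\[
\int_\R\langle(4-A)G(t)\zeta,G(t)\zeta\rangle\,dt=\sum_n\frac{4-\mu_n}{2|\mu_n|}\zeta_n^2\le\frac{27}{14}\|\zeta\|_2^2 .
\]
We also have $\|G(t)\zeta\|_2\le\|\zeta\|_2$, $\|v\|_6^3\le\|v\|_\infty^2\|v\|_2$, and $2.8\cdot\frac{27}{14}=5.4$. With \eqref{eq:form}, this shows that $t\mapsto G(t-\tau)\zeta$ has each of the three quantities in $\|\cdot\|_\cX$ at most $\|\zeta\|_2$, for every $\tau\ge0$. The first two estimates follow, the second by Minkowski's inequality.

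Next, $\|3\tilde uvv'\|_{L^1L^2}$ is at most $\sqrt{8.4}\,p(v)q(v')$, and also at most $\sqrt{8.4}\,p(v')q(v)$. Averaging the two bounds and using the Cauchy-Schwarz inequality in $\R^2$ gives the constant $\frac12\sqrt{8.4}\cdot\frac{27}{14}<2.8$. The last estimate is H\"older's inequality.
\end{proof}

\subsection{The resulting manifold}

For $\xi\in\pi_sL^2$ put $\|\xi\|_*=\|e^{At}\xi\|_\cX$.

\begin{theorem}\label{thm:SH}
Assume \eqref{eq:gap}. For each $\xi\in\pi_sL^2$ with $\|\xi\|_*\le0.07$, equation \eqref{eq:SHv} has exactly one solution with $\pi_sv(0)=\xi$ and $\|v\|_\cX\le0.13$. It tends to zero in $L^2$. The chart $\alpha(\xi)=\pi_uv(0)$ is analytic, and its Taylor polynomials satisfy
\[
\|\alpha(\xi)-\alpha^{[n]}(\xi)\|_2\le0.13\,\big(\|\xi\|_*/0.07\big)^{n+1}.
\]
The domain contains every $\xi=\xi'+\pi_s\eta$ such that $\xi'\in\pi_sL^2$, the function $\eta$ has only modes $k>30$, and
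\[
\|\xi'\|_2+\tfrac1{89}\|\eta\|_{\ell^1}\le0.07 .
\]
\end{theorem}

\begin{proof}
Solutions in $\cX$ are the fixed points of $v=e^{At}\xi-\cG(3\tilde uv^2+v^3)$. By Lemma \ref{lem:SH}, the nonlinear term is majorized to all orders by $\hP(y)=2.8y^2+5.4y^3$, with $E=\R$. Since
\[
0.07+\hP(0.13)=0.1291838<0.13,
\]
Proposition \ref{prop:compare} applies. The map $v\mapsto\pi_uv(0)$ has norm at most one, which gives the assertions about $\alpha$. The forcing lies in $L^1L^2$, so $v$ is continuous in $L^2$ and tends to zero.

It remains to bound $\|\pi_s\eta\|_*$. Let $\|\eta\|_{\ell^1}=1$ and $z=e^{\fL t}\eta$, so that $\|z(t)\|_\infty\le e^{-45000t}$. The function $z$ is a bounded solution of $z_t=Az+3\tilde u^2z$. Hence
\[
e^{At}\pi_s\eta=z-\cG(3\tilde u^2z).
\]
The equilibrium equation gives $\|\tilde u\|_4^4=\langle\fL\tilde u,\tilde u\rangle\le1.6\|\tilde u\|_2^2$, so $\|\tilde u\|_2^2\le\|\tilde u\|_4^2\le1.6$. For $z$, the first two quantities in $\|\cdot\|_\cX$ are therefore at most
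\[
\Big(\frac{14}{27}\cdot\frac{4.8+1/2.8}{90000}\Big)^{1/2}<0.006\qquad\text{and}\qquad(5.4\cdot135000)^{-1/3}=\frac1{90}.
\]
Also $\|3\tilde u^2z\|_{L^1L^2}\le4.8/45000$. The third quantity vanishes for $e^{At}\pi_s\eta$. Thus $\|\pi_s\eta\|_*\le\frac1{90}+\frac{4.8}{45000}<\frac1{89}$.
\end{proof}

\section{Application II: The Global Stable Manifold}\label{sec:global}

In this section $X$ is a real Hilbert space with norm $|\cdot|$, and $\|\cdot\|$ denotes supremum norms over $t\ge0$ and operator norms. Let $\fL$ be self-adjoint with compact resolvent, and fix $c\ge1$ with $\fL\le c-1$. Let $Y$ be the completion of $X$ in the norm $|h|_Y=|(c-\fL)^{-1/2}h|\le|h|$. We consider
\begin{equation}\label{eq:global}
\dot u=\fL u+\cN(u),
\end{equation}
where $\cN\in C^2(X,Y)$ and $D^2\cN$ is bounded on bounded sets. With $X$ a Sobolev space of order greater than half the dimension, this includes \eqref{eq:SH} and the Kuramoto-Sivashinsky, Cahn-Hilliard and Navier-Stokes equations on tori, or their restrictions to a symmetry class. For an equilibrium $\tilde u$, the global stable manifold $W^s(\tilde u)$ is the set of initial values whose solutions exist for all $t\ge0$ and converge to $\tilde u$.

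Let $\pi_N$ be the orthogonal projection onto the span $X_N$ of the first $N$ eigenvectors of $\fL$, and put $\pi_\infty=1-\pi_N$. Let $-\kappa$ be the largest eigenvalue of $\fL$ on $\pi_\infty X$. We take $N$ so large that $\kappa\ge c$, and set
\[
\omega=3\kappa^{-1/2},
\]
which tends to zero as $N\to\infty$. The spectral theorem gives
\[
\|e^{(\fL-c)t}\|_{Y\to X}\le t^{-1/2},\qquad\|e^{\fL t}\pi_\infty\|_{Y\to X}\le t^{-1/2}e^{-\kappa t/2}.
\]
Elementary integration gives
\begin{equation}\label{eq:kernels}
\int_0^\infty t^{-1/2}e^{-\kappa t/2}\,dt\le\omega,\qquad\int_0^t(t-\tau)^{-1/2}e^{-\kappa\tau}\,d\tau\le\omega .
\end{equation}

\subsection{The linear problem and its Galerkin projection}

Let $V\subset X_N$ be a subspace, and let $\Pi$ be the orthogonal projection onto $V^\perp$. It commutes with $\pi_N$. Let $B(t):X\to Y$ be continuous in $t$, with $\|B\|\le\delta$. We say that the \emph{full problem}
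\[
\dot v=(\fL+B)v+h,\qquad\Pi v(0)=\xi,
\]
is solvable with constant $\Gamma$ if, for all $\xi\in V^\perp$ and $h\in L^\infty(0,\infty;Y)$, it has exactly one bounded solution $v=\cS(\xi,h)$, and $\|v\|\le\Gamma(|\xi|+\|h\|)$. Forcing terms are always measured in $Y$. We use the same words for the \emph{Galerkin problem}
\[
\dot p=(\fL+\pi_NB)p+h,\qquad\Pi p(0)=\xi,
\]
in which $p$, $h$ and $\xi$ take values in $X_N$. For $\xi\in V^\perp$, let $p_\xi$ be its solution with data $(\pi_N\xi,0)$.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item[(a)] Suppose that the Galerkin problem is solvable with constant $\Gamma_N$, and that
\begin{equation}\label{eq:tailcond}
\omega\le1,\qquad\omega\delta(1+\Gamma_N\delta)\le\tfrac12 .
\end{equation}
Then the full problem is solvable with constant $\Gamma:=2(1+\Gamma_N+\Gamma_N\delta)$, and
\[
\|\cS(\xi,0)-p_\xi-e^{\fL t}\pi_\infty\xi\|\le\eta|\xi|,\qquad\eta:=\omega\delta(1+\Gamma_N)\big(1+\Gamma(c+\delta)\big).
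\]
\item[(b)] Suppose that the full problem for $B_*$ is solvable with constant $\Gamma_*$, that $\|B_*\|\le\delta$, and that
\[
\Gamma_*\|B-B_*\|+\omega\delta\big(1+\Gamma_*(c+\delta)\big)\le\tfrac12 .
\]
Then the Galerkin problem for $B$ is solvable with constant $2\Gamma_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a consequence of solvability of the full problem. Given $h$, put $k(t)=\int_0^te^{(\fL-c)(t-\tau)}h(\tau)\,d\tau$. Then $k(0)=0$ and $\dot k=(\fL+B)k+h-(c+B)k$, so that $\cS(0,h)=k+\cS(0,(c+B)k)$. By \eqref{eq:kernels},
\begin{equation}\label{eq:small}
\|\cS(0,h)\|\le\omega M\big(1+\Gamma(c+\delta)\big)
\end{equation}
if either $h=\pi_\infty h$ and $\|h\|\le M$, or $|h(t)|_Y\le Me^{-\kappa t}$.

(a) Write $v=p+q$ with $q=\pi_\infty v$, and put $b=|\xi|+\|h\|$. Given $q$, the finite part $p=p[q]$ must solve the Galerkin problem with data $(\pi_N\xi,\pi_N(h+Bq))$. So $\|p\|\le\Gamma_N(b+\delta\|q\|)$. The tail must be a fixed point of
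\[
q\mapsto e^{\fL t}\pi_\infty\xi+\int_0^te^{\fL(t-\tau)}\pi_\infty\big(h+B(p[q]+q)\big)\,d\tau ,
\]
and this map is a contraction by \eqref{eq:kernels} and \eqref{eq:tailcond}. Its fixed point satisfies $\|q\|\le b+\omega\delta\|v\|$. Hence
\[
\|v\|\le\Gamma_Nb+(1+\Gamma_N\delta)\|q\|\le\tfrac12\Gamma b+\tfrac12\|v\| .
\]
This proves solvability. With $z=e^{\fL t}\pi_\infty\xi$, substitution into the equation gives
\[
\cS(\xi,0)=p_\xi+z+\cS(0,\pi_\infty Bp_\xi)+\cS(0,Bz).
\]
Apply \eqref{eq:small} to the last two terms, with $M=\delta\Gamma_N|\xi|$ and $M=\delta|\xi|$.

(b) Let $\cS_*$ be the solution operator for $B_*$. Bounded solutions in $X$ of $\dot v=(\fL+\pi_NB)v+h$ with $\Pi v(0)=\xi$ are the fixed points of
\[
v\mapsto\cS_*\big(\xi,\ h+(B-B_*)v-\pi_\infty Bv\big).
\]
By \eqref{eq:small} for $\cS_*$, this map is a contraction with constant $\frac12$. So there is exactly one such solution, and $\|v\|\le2\Gamma_*(|\xi|+\|h\|)$. If $\xi$ and $h$ take values in $X_N$, then $q=\pi_\infty v$ solves $\dot q=\fL q$. Since $V\subset X_N$, we have $q(0)=0$, and so $v$ takes values in $X_N$.
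\end{proof}

\subsection{Certificates}

\begin{condition}\label{cond:cert}
A \emph{certificate} for an equilibrium $\tilde u$ consists of $N$, a subspace $V\subset X_N$, a path $\bar u:[0,\infty)\to X_N$, and positive numbers $\delta,C,\epsilon,\Gamma_N,\rho,w$. The path is continuous, is piecewise affine with finitely many nodes, and equals a constant $\bar a$ for $t\ge T$. Put $B=D\cN(\bar u)$ and $e=\fL\bar u+\cN(\bar u)-\dot{\bar u}$. Define $\Gamma$ and $\eta$ as in Lemma \ref{lem:linear}(a), and put $\beta=\Gamma(\rho+\epsilon)$. We require:
\begin{enumerate}
\item $\|B\|\le\delta$, $\|e\|\le\epsilon$, and $\|D^2\cN\|\le C$ within distance one of the path;
\item the Galerkin problem is solvable with constant $\Gamma_N$, and \eqref{eq:tailcond} holds;
\item $|\tilde u-\bar a|\le w<1$, $\ \Gamma Cw\le\frac12$, and $\beta\le w/2$.
\end{enumerate}
\end{condition}

The constant $\Gamma_N$ concerns a linear ODE in $\R^N$ whose coefficients are constant for $t\ge T$. For the polynomial nonlinearities listed above, $\delta$, $C$ and $\epsilon$ are bounded in terms of finitely many Fourier coefficients. The bound on $|\tilde u-\bar a|$ comes from a validation of the equilibrium, as in \cite{BJM}. The certificate also determines a finite rank approximation of the chart,
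\[
\bar\alpha\xi:=(1-\Pi)p_\xi(0).
\]

\begin{theorem}\label{thm:sound}
Given a certificate and $\xi\in V^\perp$ with $|\xi|<\rho$, equation \eqref{eq:global} has exactly one solution with $\Pi(u(0)-\bar u(0))=\xi$ and $\|u-\bar u\|\le w$. It converges exponentially to $\tilde u$. Write $u(0)=\bar u(0)+\xi+\alpha(\xi)$, with $\alpha(\xi)\in V$. Then $\alpha$ is $C^{1,1}$, and
\begin{equation}\label{eq:errors}
|\alpha(\xi)-\bar\alpha\xi|\le\eta\rho+\Gamma\epsilon+2\Gamma C\beta^2,\qquad\|D\alpha(\xi)-\bar\alpha\|\le\eta+4\Gamma^2C\beta ,
\end{equation}
while $D\alpha$ has Lipschitz constant at most $8\Gamma^3C$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:linear}(a), the equation for $v=u-\bar u\in C_b(X)$ is
\[
v=\cS(\xi,e)+\Psi(v),\qquad\Psi(v)=\cS\big(0,\cN(\bar u+v)-\cN(\bar u)-Bv\big).
\]
On the unit ball, $D\Psi$ has Lipschitz constant $\Gamma C$ and $D\Psi(0)=0$. So $\hP(y)=\frac12\Gamma Cy^2$ majorizes $\Psi$ to order $1$. Since $\|\cS(\xi,e)\|\le\beta$ and $\beta+\hP(w)\le\frac34w$, Proposition \ref{prop:compare} gives existence, uniqueness and $C^1$ dependence on $\xi$. The majorant satisfies $y\le\beta+y/4$, so $\|v\|\le2\beta$. It follows that $\|\Psi(v)\|\le2\Gamma C\beta^2$ and $\|D\Psi(v)\|\le2\Gamma C\beta\le\frac12$. Moreover
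\[
D_\xi v=(1-D\Psi(v))^{-1}\cS(\cdot,0).
\]
These facts and Lemma \ref{lem:linear}(a) give \eqref{eq:errors}, since $(1-\Pi)\pi_\infty=0$. They also give $\|D_\xi v\|\le2\Gamma$, and the resolvent identity then gives the Lipschitz constant $4\cdot\Gamma C\cdot2\Gamma\cdot\Gamma$.

To prove convergence, put $d=u-\tilde u$. For $t\ge T$, both $u(t)$ and $\tilde u$ lie within $w$ of $\bar a$. So $|d|\le2w$ and $\dot d=(\fL+B+Q(t))d$ there, with $\|Q\|\le Cw$. Let $\sigma=1/(4\Gamma)$ and $n\geq1$. Define $\chi=0$ on $[0,T]$, $\chi=t-T$ on $[T,T+1]$, and $\chi=\exp(\sigma\min\{t-T-1,n\})$ afterwards. Then $\chi d$ is bounded and equals $\cS(0,Q\chi d+\dot\chi d)$. Hence
\[
\|\chi d\|\le\Gamma\big((Cw+\sigma)\|\chi d\|+2w\big)\le\tfrac34\|\chi d\|+2\Gamma w .
\]
So $\|\chi d\|\le8\Gamma w$ for all $n$, and $d$ decays at the rate $\sigma$.
\end{proof}

We call $\{\bar u(0)+\xi+\alpha(\xi):\xi\in V^\perp,\ |\xi|<\rho\}$ the \emph{piece} of the certificate.

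\subsection{Every point is certified}

We use two standard facts. The first is the exponential dichotomy of a hyperbolic sectorial operator \cite[Sections 1.5 and 5.2]{Henry}. If $\fL+D\cN(\tilde u)$ has no spectrum on the imaginary axis, then its unstable subspace is finite dimensional, and its Lyapunov-Perron integral operator is bounded from $L^\infty(Y)$ to $C_b(X)$.

The second is backward uniqueness \cite{BT}, \cite[Chapter III, Section 6]{Temam}. Let $X_{1/2}$ be the domain of $(c-\fL)^{1/2}$, which is the dual of $Y$. Suppose that $z\in L^\infty(t_1,t_2;X_{1/2})\cap L^2(t_1,t_2;\operatorname{Dom}\fL)$ satisfies $|\dot z-\fL z|\le\delta|z|_{X_{1/2}}$ and $z(t_2)=0$. Then $z=0$ on $[t_1,t_2]$.

\begin{lemma}\label{lem:orbit}
Let $\tilde u$ be hyperbolic, let $u_*$ be a solution converging to $\tilde u$, and put $B_*=D\cN(u_*)$. There is a subspace $V$ of some $X_{N_0}$ for which the full problem for $B_*$ is solvable.
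\end{lemma}

\begin{proof}
Since $B_*(t)\to D\cN(\tilde u)$, the Lyapunov-Perron operator of $\dot v=(\fL+B_*)v+h$ on $[t_0,\infty)$ is a contraction for large $t_0$. So the values $v(t_0)$ of its bounded solutions form an affine space $v_h+F$. Here $F$ is a graph over the stable subspace, hence closed and of finite codimension, and $v_h$ is a bounded linear function of $h$.

Let $\mathcal U:X\to X$ be the solution operator of the homogeneous equation from time $0$ to time $t_0$. We claim that it has dense range. Let $z_0$ be orthogonal to the range, and solve $-\dot z=\fL z+B_*(t)^*z$ backwards from $z(t_0)=z_0$. Here $B_*(t)^*:X_{1/2}\to X$ is bounded. Both $z$ and any homogeneous solution $v$ lie in $L^2(0,t_0;X_{1/2})\cap H^1(0,t_0;Y)$, and $\langle v,z\rangle$ is constant. Hence $z(0)=0$. Away from $t_0$, parabolic regularity places $z$ in the class required for backward uniqueness, which we apply in reversed time. So $z=0$ on $[0,t_0)$, and $z_0=0$ by continuity.

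It follows that $\mathcal U$ maps the dense subspace $\bigcup_NX_N$ onto the finite dimensional space $X/F$. Choose $V$ in that subspace so that $\mathcal U:V\to X/F$ is an isomorphism. For each $\xi\in V^\perp$ and each $h$, exactly one initial value in $\xi+V$ then leads to $v(t_0)\in v_h+F$. This initial value, and the resulting solution, are bounded linear functions of $(\xi,h)$.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $\tilde u$ be a hyperbolic equilibrium of \eqref{eq:global}, and let $\tau>0$. Then $W^s(\tilde u)$ is the union of the pieces of those certificates for which both bounds in \eqref{eq:errors} are at most $\tau$. Any compact subset of $W^s(\tilde u)$ whose solutions converge uniformly to $\tilde u$ is covered by finitely many of these pieces.
\end{theorem}

\begin{proof}
Every piece lies in $W^s(\tilde u)$, by Theorem \ref{thm:sound}. Conversely, let $u_*$ be a solution converging to $\tilde u$. Its orbit has compact closure. Take $V$ and $\Gamma_*$ from Lemma \ref{lem:orbit}, and let $\delta$ and $C$ be positive bounds for $D\cN$ and $D^2\cN$ within distance two of the orbit. Put $\Gamma_N=2\Gamma_*$. This fixes $\Gamma$, and we put $w=\min\{\frac12,1/(2\Gamma C)\}$. None of these numbers depends on $N$. Choose $\rho\le w/(4\Gamma)$ so small that, for $\eta=0$ and all $\epsilon\le\rho$, both bounds in \eqref{eq:errors} are at most $\tau/2$.

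The function $u^N=\pi_Nu_*$ is $C^1$, and its residual is
\[
\fL u^N+\cN(u^N)-\dot u^N=\cN(\pi_Nu_*)-\pi_N\cN(u_*).
\]
By compactness of the orbit closure, $u^N\to u_*$ in $X$ and the residual tends to zero in $Y$, uniformly in $t$, as $N\to\infty$. For fixed $N$ we have $u^N(t)\to\pi_N\tilde u$ and $\dot u^N(t)\to0$ as $t\to\infty$. So $u^N$ can be approximated in $W^{1,\infty}(0,\infty;X_N)$ by paths $\bar u$ of the form required in Condition \ref{cond:cert}.

Taking first $N\geq N_0$ large and then $\bar u$ close to $u^N$, we can therefore make $\omega$, $\eta$, $\|e\|$, $\|\bar u-u_*\|$ and $\|B-B_*\|$ as small as we please. By Lemma \ref{lem:linear}(b), the Galerkin problem is then solvable with constant $\Gamma_N$. We may also assume \eqref{eq:tailcond}, $\epsilon\le\rho$, and $\|\bar u-u_*\|<\min\{\rho,w\}$. The last inequality implies $|\tilde u-\bar a|\le w$. We have thus obtained a certificate whose error bounds are at most $\tau$. By the uniqueness in Theorem \ref{thm:sound}, its piece contains $u_*(0)$.

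The same piece contains $u(0)$ for every solution $u$ that is uniformly close enough to $u_*$. On a compact set whose solutions converge uniformly, the solution in $C_b(X)$ depends continuously on the initial value. The last assertion follows by compactness.
\end{proof}

\end{document}
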